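\documentclass[aps,pra]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}

\begin{document}

\title{Absence of elastic collisions for generic oblique solitons in two-dimensional supersonic nonlinear Schr\"odinger flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Khamis and Gammal \cite{kg-12} found that Hirota's ansatz for two oblique solitons is only approximately consistent. This left open whether an exact two-soliton solution of another form exists. Here we prove, with no ansatz and no small parameter, that as a rule it does not. For every Mach number $M>1$ and every angle of the first soliton, the angles of the second soliton that admit an exponentially localized elastic collision form a discrete, possibly empty, set. Hirota-type solutions of any degree are excluded for all angles.
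\end{abstract}

\maketitle

1. {\it Introduction} \newline
A superfluid streaming past an obstacle faster than sound can leave straight dark stripes in its wake. These oblique solitons are exact stationary solutions of the two-dimensional defocusing nonlinear Schr\"odinger (NLS) equation \cite{egk-06}. In a fast enough flow their transverse instability is only convective \cite{kp-08}, and they have been observed in exciton-polariton condensates \cite{amo,grosso}. The same stationary equation describes nonparaxial light beams, where the stripes are called Helmholtz dark solitons \cite{cm-03}.

Two obstacles produce solitons that cross, and one would like to know whether they cross elastically. Annibale and Gammal \cite{ag-11} saw no radiation in their simulations, and explained this through the hypersonic reduction to the integrable 1D-NLS \cite{zs-73}. Khamis and Gammal \cite{kg-12} then asked for an exact two-soliton solution. They wrote the equation in bilinear form and found that the standard ansatz \cite{hirota} gives two different interaction coefficients, which come close to each other at large $M$. The nonparaxial NLS equation was later found to fail the Painlev\'e test \cite{tkg-20}. Neither result excludes an elastic collision. The theorems on the absence of supersonic travelling waves \cite{gravejat,maris} do not exclude it either, since they assume finite energy.

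Rigorous results on inelasticity are available for the quartic Korteweg--de Vries equation. Martel and Merle treated certain ranges of speeds \cite{mm-11,mm-15}, and Liu and Yang recently treated all speeds \cite{ly-26}. In Refs.~\cite{mm-15,ly-26} the obstruction is the scattering of the tail of one soliton by the other, and Ref.~\cite{ly-26} isolates it with annihilating polynomials and a Laplace transform. These ideas also appear below. Those proofs, however, rest on estimates for a time evolution, while our problem is elliptic.

In the following we define elastic collisions by their far field alone and state the result. We then show that an oblique soliton never transmits the tail of another one without scattering it. Next we prove that in an elastic collision the far field has a complete expansion in exponentials. The scattered tail must then be matched by waves trapped on the solitons, and we show that this can happen only at isolated angles.

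\bigskip

2. {\it Model} \newline
Stationary flow with Mach number $M>1$ along the $x$ axis obeys
\begin{equation}\label{nls}
L_+\psi+2\eta\psi=0,\qquad L_\pm\equiv\Delta\pm2iM\partial_x,\qquad \eta\equiv1-|\psi|^2 .
\end{equation}
For each angle in the Mach interval $|\theta|<\arcsin(1/M)$ there is an oblique soliton \cite{egk-06}
\begin{equation}\label{soliton}
\Phi(\xi)=\nu\tanh(\xi/2)-i\lambda,\qquad \xi=\bk\cdot\br,\qquad \bk=2\nu\bn .
\end{equation}
Here $\br=(x,y)$, $r=|\br|$, $\lambda=M\sin\theta$ and $\nu=\sqrt{1-\lambda^2}$. The unit vectors $\bt=(\cos\theta,\sin\theta)$ and $\bn=(\sin\theta,-\cos\theta)$ point along and across the soliton.

Take two solitons, labelled $j=1,2$, with $\theta_1\ne\theta_2$. Put $\sigma=\cos(\theta_1-\theta_2)$, so that $|\sigma|<1$. We call the four directions $\pm\bt_1,\pm\bt_2$ {\it arms}, and the open angles between consecutive arms {\it wedges}. The bisectors of the wedges cut the plane into four closed sectors $S_\be$, one around each arm $\be$. An {\it elastic collision} is a solution of eq.~(\ref{nls}) outside some disc such that
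\begin{equation}\label{elastic}
\psi=e^{i\alpha_\be}\,\Phi_j(\xi_j+\varphi_\be)+O(e^{-cr})\quad\mbox{in } S_\be,\qquad \be=\pm\bt_j,\quad j=1,2,
\end{equation}
for some real constants $\alpha_\be,\varphi_\be$ and some $c>0$. The phase shifts are arbitrary, $c$ may be as small as one likes, and any bounded obstacle may sit at the crossing. We shall prove the following.

\medskip
{\bf Theorem.} {\it Let $M>1$.

(i) For no pair of angles $\theta_1\neq\theta_2$ is there an elastic collision $\psi=G/F$ with $G$ and $F$ polynomials, of any degree, in $e^{\xi_1}$ and $e^{\xi_2}$.

(ii) For each $\theta_1$, the angles $\theta_2$ for which any elastic collision exists have no accumulation point in the open Mach interval. In particular, there is no elastic collision when $|\theta_2-\theta_1|$ is small enough.}
\medskip

The asymptotic forms (\ref{elastic}) in neighbouring sectors have the same limit along their common bisector. Hence (\ref{elastic}) persists in slightly wider sectors with a smaller $c$, and interior elliptic estimates extend it to all derivatives. We modify $\psi$ in a disc so that it is smooth on the whole plane.

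We need a scalar form of eq.~(\ref{nls}). Applying $L_-$, and using the equation and its conjugate to remove the second derivatives from the nonlinear terms, gives
\begin{equation}\label{scalar}
P(\nabla)\psi=N(\psi)\equiv12\eta^2\psi+16iM\eta\psi_x+4\psi^*\,\nabla\psi\cdot\nabla\psi+8\psi|\nabla\psi|^2,
\end{equation}
where
\begin{equation}\label{P}
P(\kappa)=(\kappa\cdot\kappa)^2-4\,\kappa\cdot\kappa+4M^2\kappa_x^2 .
\end{equation}
Every term of $N$ is quadratic in $\eta$, $\nabla\psi$ and $\nabla\psi^*$, which are small away from the solitons.

Let $\Gamma\subset\mathbb C^2$ be the dispersion curve $P=0$. It contains the soliton vectors $\pm\bk$. The inversion $(X,Y)=\kappa/(\kappa\cdot\kappa)$ maps $\Gamma\setminus\{0\}$ bijectively onto the nondegenerate conic $4Y^2-4(M^2-1)X^2=1$ with four points removed. Since also $\nabla P\ne0$ at $(0,\pm2)\in\Gamma$, the polynomial $P$ is irreducible.

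The supersonic condition gives $\Gamma$ one more property. {\it Let $\kappa^0\in\Gamma$ and $\beta=\re\kappa^0\ne0$. Then $\nabla P(\kappa^0)\neq0$, and $|\re\kappa|$ has no local minimum on $\Gamma$ at $\kappa^0$. Moreover, $\beta\cdot\kappa$ is a local coordinate on $\Gamma$ at $\kappa^0$ unless $\kappa^0=(0,\pm2)$.} The points where this last condition fails are the ones that determine the decay rates of eigenfunctions in the work of Herbst and Skibsted \cite{hs}.

To prove this, take the first axis along $\beta$. Then $\kappa^0=(\gamma,ik)$ with $k$ real and $\re\gamma>0$, and the flow velocity has real components $(M_1,M_2)$. Put $s=\gamma^2-k^2-2$ and $m=M_1\gamma+iM_2k$. If $P$ and $\partial P/\partial\kappa_2$ both vanish, then
\begin{equation}
s^2+4m^2=4,\qquad iks+2M_2m=0 .
\end{equation}
For $k=0$ this requires $M_1M_2=0$. The case $M_2=0$ gives $\gamma^2=4(1-M^2)<0$, which is impossible, and the case $M_1=0$ gives the points $(\kappa_x,\kappa_y)=(0,\pm2)$. For $k\ne0$ write $m=k\rho$. Then
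\begin{equation}
\rho^2(k^2-M_2^2)=1,\qquad M_1\gamma=k(\rho-iM_2),\qquad \gamma^2=k^2+2+2iM_2\rho ,
\end{equation}
so $\rho$ is real or imaginary. If it is imaginary, then $M_1=0$, $\rho=iM_2$ and $\gamma^2=-(M-1/M)^2$, which is impossible. If it is real, we square the second equation and insert the third. The imaginary part gives $M_2=0$, and the real part gives $M^2(k^2+2)=1$, again impossible.

Thus $\beta\cdot\kappa$ is a local coordinate except at $(0,\pm2)$, and decreasing it along the real direction lowers $|\re\kappa|$ at first order. The points $(0,\pm2)$ are limits of the real points $\pm\bk$ of length $2\nu<2$, so they are not local minima either.

\bigskip

3. {\it Linear waves on a single oblique soliton} \newline
Linearizing eq.~(\ref{nls}) for the pair $\Psi=(\psi,\psi^*)$ about the soliton (\ref{soliton}) gives the operator
\begin{equation}
L=\begin{pmatrix}L_+&0\\0&L_-\end{pmatrix}
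+\begin{pmatrix}2-4|\Phi|^2&-2\Phi^2\\-2\Phi^{*2}&2-4|\Phi|^2\end{pmatrix}.
\end{equation}
A shift or a phase rotation of the soliton gives an equivalent operator. In the coordinates $\tau=\bt\cdot\br$ and $n=\bn\cdot\br$, a wave $e^{\gamma\tau}W(n)$ obeys an ordinary differential system $L(\gamma)W=0$. On $e^{\gamma\tau+\delta n}$ the operators $L_\pm$ act as multiplication by
\begin{equation}\label{ppm}
p_\pm=(\gamma\pm iU)^2+(\delta\pm i\lambda)^2+M^2,\qquad U\equiv M\cos\theta>0 .
\end{equation}
At both ends $n\to\pm\infty$ the characteristic equation is
\begin{equation}\label{char}
(p_+-2)(p_--2)-4=P(\gamma\bt+\delta\bn)=0 .
\end{equation}
This is a monic quartic in $\delta$ whose roots $\delta_1,\dots,\delta_4$ add up to zero.

In the variable $z=e^\xi$ the system has only the regular singular points $0$, $\infty$ and $-1$. By Frobenius theory \cite{cl}, near each end a solution is a finite sum of functions $n^le^{\delta n}$ times convergent power series in $e^{-2\nu|n|}$. The same holds for the inhomogeneous system with a source of this form. We call the individual terms of these series {\it tails}. For the homogeneous system, a dominant tail at either end satisfies eq.~(\ref{char}).

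We need three properties of $L(\gamma)$.

\medskip
(a) {\it For each $C$ there is a $C'$, depending only on $C$ and $M$, such that $L(\gamma)$ has an inverse of norm at most one on $e^{sn}L^2(\mathbb R)$ whenever $s$ is real, $|s|\le C$, $|\re\gamma|\le C$ and $|\im\gamma|\ge C'$.}

Indeed, for $\delta=s+ik$ with $k$ real, eq.~(\ref{ppm}) gives $\re p_\pm\le2C^2+M^2-(\im\gamma\pm U)^2$, while the potential matrix is bounded.

\medskip
(b) {\it Let $\Sigma$ be the set of $\gamma$ for which $L(\gamma)W=0$ has a nonzero solution in $e^{sn}L^2(\mathbb R)$ for some real $s$. Then $\Sigma$ has no accumulation point in $\mathbb C$.}

Let $\mathcal R$ be the connected finite branched cover of the $\gamma$ plane on which all four roots $\delta_j$ are single valued. No difference $\delta_i-\delta_j$ with $i\neq j$ is constant, since the irreducible polynomial (\ref{char}) has no repeated factor and is not periodic in $\delta$. The resonances $\delta_i-\delta_j\in2\nu\mathbb Z$ therefore form a discrete set. The Frobenius solutions $W_j^\pm$ that start with $e^{\delta_jn}$ at $n\to\pm\infty$ are meromorphic on $\mathcal R$, and they form two bases away from the resonances. For $I\subset\{1,2,3,4\}$ let $D_I$ be the Wronskian, at $n=0$, of the $W_j^-$ with $j\in I$ and the $W_j^+$ with $j\notin I$. At a nonresonant point of $\Sigma$ we have $D_I=0$ for $I=\{j:\re\delta_j>s\}$, and $1\le|I|\le3$. If $\Sigma$ had an accumulation point, one such $D_I$ would vanish identically on $\mathcal R$.

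For large $|\gamma|$ the roots are
\begin{equation}
\delta=i\varepsilon(\gamma\pm iU)\mp i\lambda+o(1),\qquad\varepsilon\in\{1,-1\} .
\end{equation}
At $\gamma=iK$, with $K$ real, their real parts are close to the four distinct numbers $\pm K\pm U$. We claim that over some nonresonant $iK$, with $|K|$ arbitrarily large, $I$ labels the $|I|$ roots with the largest real parts. For $|I|=1$ or $3$ this follows from irreducibility, because any root can be continued into any other. For $|I|=2$, the sum of the two roots in $I$ has positive real part at the original points of $\Sigma$. If this sum were a constant $\delta_0$, the irreducible polynomial (\ref{char}) would be invariant under $\delta\to\delta_0-\delta$, and its roots would add up to $2\delta_0\ne0$. So the sum is unbounded at some point over $\gamma=\infty$. There both roots have the same $\varepsilon$, and a suitable sign of $K$ proves the claim.

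At such a point one of the numbers $s=0,\pm K$ separates the real parts of the roots in $I$ from the others. Hence $D_I=0$ gives a nonzero solution in $e^{sn}L^2$. But for $\delta=s+ik$ we have
\begin{equation}
|p_\pm-M^2|\ge|s^2-(K\pm U)^2|\ge U|K| ,
\end{equation}
so the diagonal part of $L(\gamma)$ dominates the potential and no such solution exists. This proves (b).

\medskip
(c) {\it Let $\theta_2\ne\theta_1$, and let $e^{\xi_2}W(\xi_1)\not\equiv0$ solve the equation linearized about the first soliton. Then $W$ cannot be holomorphic in $z=e^{\xi_1}$ both at $z=0$ and at $z=\infty$.}

Suppose it is. Then $W$ is single valued near the segment $[0,\infty]$ of the Riemann sphere, and hence around the one remaining singular point $z=-1$. That point is regular singular, so $W$ is rational with no other pole. In other words, $W$ is a polynomial in $X=\nu_1\tanh(\xi_1/2)$.

Write $W=(f+ig,f-ig)$ and denote $d/dn$ by a prime. On the soliton $X'=\eta=\nu_1^2-X^2$, and the system reads
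\begin{align}
f''+4\nu_2\sigma f'+(4\nu_2^2+2\eta)f-2\lambda_1g'-4\nu_2\lambda_2g-4X(Xf-\lambda_1g)&=0,\label{f}\\
g''+4\nu_2\sigma g'+(4\nu_2^2+2\eta)g+2\lambda_1f'+4\nu_2\lambda_2f+4\lambda_1(Xf-\lambda_1g)&=0.\label{g}
\end{align}
Let $m$ be the degree of $W$, and $f_m,g_m$ the coefficients of $X^m$. The terms in $X^{m+2}$ give $[m(m+1)-6]f_m=[m(m+1)-2]g_m=0$. Therefore
\begin{equation}
f=\frac{A}{2\nu_2}\,\eta+f_1X+f_0,\qquad g=g_1X+g_0
\end{equation}
with constant coefficients. At $X=\pm\nu_1$ eqs.~(\ref{f},\ref{g}) become algebraic systems of rank one, with null vector $(\lambda_1\lambda_2-\nu_2X,\ \lambda_1\nu_2+\lambda_2X)$. At these two points $(f,g)$ thus equals this vector times $c_0+c_1X$, for some constants $c_0,c_1$. This means
\begin{equation}\label{fg}
\begin{aligned}
f_0&=c_0\lambda_1\lambda_2-c_1\nu_2\nu_1^2,&\qquad f_1&=c_1\lambda_1\lambda_2-c_0\nu_2,\\
g_0&=c_0\lambda_1\nu_2+c_1\lambda_2\nu_1^2,& g_1&=c_1\lambda_1\nu_2+c_0\lambda_2 .
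\end{aligned}
\end{equation}
We now expand both equations in the basis $X\eta,\eta,X,1$. The coefficients of $X\eta$ and $\eta$ in eq.~(\ref{f}) and the coefficient of $\eta$ in eq.~(\ref{g}) give
\begin{equation}
f_1=\sigma A,\qquad
\nu_2(A+2\sigma f_1)+3(f_0-\lambda_1g_1)=0,\qquad
\lambda_2A-\lambda_1f_1+2\sigma\nu_2g_1+g_0=0 .
\end{equation}
By eq.~(\ref{fg}),
\begin{equation}
f_0-\lambda_1g_1=-\nu_2c_1,\qquad g_0=\lambda_2c_1-\lambda_1f_1,\qquad \nu_2g_1=\lambda_1c_1-\lambda_2f_1 .
\end{equation}
The second condition then becomes $3c_1=(1+2\sigma^2)A$, and the third becomes $\frac43(1-\sigma^2)(\lambda_2-\sigma\lambda_1)A=0$, that is,
\begin{equation}\label{obstruction}
M\cos\theta_1\,\sin^3(\theta_2-\theta_1)\;A=0 .
\end{equation}
Hence $A=0$. It follows that $f_1=c_1=0$ and then $c_0=0$. So $W\equiv0$, which proves (c).

\bigskip

4. {\it Far field of an elastic collision} \newline
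The scattered wave found in (c) may be far smaller than the error in eq.~(\ref{elastic}). To use it we must describe $\psi$ to all exponential orders.

For a smooth function $f$ and a unit vector $\omega$, let $h[f](\omega)$ be the supremum of the numbers $R$ such that $f$ and all its derivatives are $O(e^{-Rr})$ in some open cone around $\omega$. The function $h[f]$ is lower semicontinuous. By compactness, if $h[f]$ exceeds a continuous function $R(\omega)$ on a closed arc, then $f$ and its derivatives are $O(e^{-R(\omega)r})$ in the corresponding sector.

Let $\tau,n$ now be Cartesian coordinates along and across $\omega$. On the arms $-\bt_j$ this reverses the sign of $\gamma$ in Sec.~3, which does not affect (a) or (b). We use two kinds of {\it terms}:
\begin{itemize}
\item If $\omega$ lies in a wedge, a term is a polynomial in $\br$ times $e^{\kappa\cdot\br}$, with $\kappa\in\mathbb C^2$. Its {\it rate} is $-\re\kappa\cdot\omega$.
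\item If $\omega$ is an arm, a term is $\tau^me^{\gamma\tau}g(n)$, where $g$ and all its derivatives are $O(e^{C|n|})$ for some $C$. Its rate is $-\re\gamma$.
\end{itemize}
We say that $\psi$ has an {\it expansion to order $R$} at $\omega$ if $h[\psi-\psi_0](\omega)>R$ for a finite sum of terms $\psi_0$. The terms of rate at most $R$ are then unique, because a differential operator with constant coefficients can isolate any one exponential in a finite sum.

On an arm, the expansion of $\Psi$ starts with the soliton, and all other terms have rate at least $c$. Inserting it in eq.~(\ref{nls}), we find that each coefficient solves $L(\gamma)W=\mbox{source}$. The source is built from terms of smaller rate and from those with the same $\gamma$ and a higher power of $\tau$. By induction, every coefficient has a convergent series of tails at both ends. We call an exponent $\gamma\ne0$ {\it primitive} if it is not a sum of two or more nonzero exponents of $\Psi$ on the same arm. For a primitive exponent, the coefficient of the highest power of $\tau$ solves $L(\gamma)W=0$.

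Replacing the coefficients by enough of their tails turns an expansion on an arm into an expansion in the nearby directions. So having an expansion is an open condition on $(\omega,R)$. Uniqueness then gives a {\it matching rule}. Suppose that expansions to all orders below $R$ exist everywhere, and take an arc of a closed wedge on which the rate of $e^{\kappa\cdot\br}$ is below $R$. Then the polynomial multiplying this exponential is the same along the whole arc. If the arc contains an arm, this polynomial is the one given by the tails of that arm.

We now prove that {\it an elastic collision has an expansion to every order in every direction.}

By eq.~(\ref{elastic}) and compactness, the nonnegative orders reached in all directions form an interval $[0,R)$ with $R>0$. We assume $R<\infty$ and construct expansions to order $R$, which is a contradiction. Call a term {\it visible} at $\omega$ if its rate there is below $R$. Put $d(\omega)=\min_j|\omega\cdot\bn_j|$. Decreasing $c$, we may assume that
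\begin{equation}\label{small}
c<R,\qquad h[\eta]\ge cd,\qquad h[\nabla\psi]\ge cd .
\end{equation}

\medskip
{\it Step 1: each arm has finitely many visible terms.} Only finitely many arm terms have rate at most $R_0=\max(R-c,|\sigma|R)<R$. A visible exponent that is not primitive is a sum of at most $R/c$ of their exponents.

Let $\gamma$ be visible and primitive, with highest coefficient $W$. If $W\in L^2$, then $\gamma$ lies in a finite set by (a) and (b). Otherwise, after orienting $n$ suitably, $W$ has a dominant tail $e^{\delta n}$ at $n\to+\infty$ with $\re\delta\ge0$, and $(\gamma,\delta)$ defines a point of $\Gamma$. At an angle $\phi$ from the arm its rate is
\begin{equation}\label{rate}
-\re\gamma\,\cos\phi-\re\delta\,\sin\phi .
\end{equation}
This is below $R$ throughout the adjacent wedge, and at most $|\sigma|R$ on the next arm. By the matching rule it is a tail of one of the finitely many terms of rate at most $R_0$ on that arm. The exponent of such a term determines at most four points of $\Gamma$. So again only finitely many $\gamma$ are possible.

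\medskip
{\it Step 2: removing the visible terms.} The directions in which a given exponential has rate at least $R$ form a convex cone. Hence each maximal arc of a wedge on which it is visible reaches an arm, and every visible wedge term comes from the tails of visible arm terms. Only finitely many tails have $\re\delta$ above a given bound. By eq.~(\ref{rate}), only finitely many tails of an arm are then visible where $\sin\phi$ is bounded away from zero.

It follows that each wedge direction has finitely many visible terms. It also follows that the terms visible anywhere in $S_\be$, as functions of $\tau=\be\cdot\br$, all lie in one finite-dimensional space of exponential polynomials. Choose a real polynomial $q_\be\neq0$ such that $q_\be(\be\cdot\nabla)$ annihilates these terms, their conjugates and derivatives, and all products of at most five of them. With $L$ linearized about the soliton of the arm $\be$, we have in $S_\be$
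\begin{equation}\label{three}
h[q_\be\psi]\ge R,\qquad h[q_\be P\psi]\ge R+cd,\qquad h[Lq_\be\Psi]\ge R+c .
\end{equation}
To see this, fix $\omega$ and $c<R'<R$. Write $\psi=\psi_0+v$, with $\psi_0$ a sum of visible terms and $h[v](\omega)>R'$. Then $q_\be\psi=q_\be v$ and $q_\be P\psi=q_\be[N(\psi)-N(\psi_0)]$. By eqs.~(\ref{scalar},\ref{small}), the last bracket has $h\ge R'+cd$. Finally, by eqs.~(\ref{nls},\ref{elastic}), $L(v,v^*)$ is a polynomial in $\psi_0$, $\psi_0^*$ and their derivatives, up to an error with $h\ge R'+c$. The operator $q_\be$ annihilates this polynomial and commutes with $L$. Letting $R'\to R$ gives eq.~(\ref{three}).

Put $Q(\kappa)=\prod_\be q_\be(\be\cdot\kappa)$ and $w=Q(\nabla)\psi$. In all directions we then have $h[w]\ge R$ and $h[Pw]\ge R+cd$.

\medskip
{\it Step 3: faster decay away from the arms.} We use division by the symbol, as in theorems of Rellich type \cite{hormander}. The transform
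\begin{equation}
\hat w(\kappa)=\int e^{-\kappa\cdot\br}\,w\,d^2r
\end{equation}
is holomorphic for $|\re\kappa|<R$. For small $\epsilon>0$, the transform $H$ of $Pw$ is holomorphic, and rapidly decreasing in $\im\kappa$, when $\re\kappa$ lies in the larger convex set
\begin{equation}
B_\epsilon=\{\beta\in\mathbb R^2:\ |\beta|<R+\epsilon,\ \ |\beta\cdot\bt_1|<R,\ \ |\beta\cdot\bt_2|<R\}.
\end{equation}
For this it suffices that $|\beta\cdot\omega|<R+cd(\omega)$ for all $\beta\in B_\epsilon$ and all $\omega$. Choose $j$ with $d=|\omega\cdot\bn_j|$. The inequality is clear if $cd\ge\epsilon$ or $|\beta\cdot\bn_j|\le c$. In the remaining case,
\begin{equation}
|\beta\cdot\omega|\le\sqrt{(R+\epsilon)^2-c^2}+(R+\epsilon)\epsilon/c<R .
\end{equation}

Since $H=P\hat w$, the function $H$ vanishes on the part of $\Gamma$ where $|\re\kappa|<R$. Let $\kappa^0\in\Gamma$ have $|\re\kappa^0|=R$, and take a small disc in $\Gamma$ around it. If $\re\kappa^0$ does not point along an arm, the whole disc lies over $B_\epsilon$. If it points along an arm $\be$, then $\kappa^0\ne(0,\pm2)$, because no soliton is perpendicular to the flow. By Sec.~2 we may then use $\be\cdot\kappa$ as the coordinate, and the part over $B_\epsilon$ is a half-disc. In both cases this part is connected and, by Sec.~2, it contains an open set where $|\re\kappa|<R$. So $H$ vanishes on all of it.

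The part of $\Gamma$ over a bounded set of values of $\re\kappa$ is bounded, because $P$ is elliptic. By compactness, after decreasing $\epsilon$, the function $H$ vanishes at every point of $\Gamma$ over $B_\epsilon$. At the new points $\nabla P\ne0$. Hence $\hat w=H/P$ is holomorphic over all of $B_\epsilon$.

Shifting the contour in the inverse transform gives $h[w](\omega)\ge\beta\cdot\omega$ for all $\beta\in B_\epsilon$. For $\omega$ close to an arm $\be$ of soliton $j$ we let $\beta$ approach $R\be\pm\sqrt{2R\epsilon}\,\bn_j$. For the other directions we take $\beta$ parallel to $\omega$. This gives, for some $0<\epsilon_1<c$,
\begin{equation}\label{gain}
h[Q\psi]\ge R+\epsilon_1d .
\end{equation}

\medskip
{\it Step 4: expansion to order $R$ in the wedges.} We use two elementary facts. First, the ideal generated by two coprime polynomials in $\partial_\tau,\partial_n$ contains a nonzero polynomial in $\partial_\tau$ alone, and one in $\partial_n$ alone.

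Second, let $p\neq0$ be a polynomial. If $p(\partial_\tau)\psi$ is a finite sum of functions $\tau^me^{\gamma\tau}g(n)$, with $g$ as above, plus a remainder with $h(\omega)>R$, then so is $\psi$. To see this, invert one factor $\partial_\tau-\gamma$ of $p$ at a time. The finite sum is integrated explicitly. If $-\re\gamma\le R$, we integrate the remainder from $\tau=\infty$. The constant of integration is a function $e^{\gamma\tau}g(n)$, and evaluating on the edge of the cone shows that $g$ and its derivatives are $O(e^{C|n|})$. If $-\re\gamma>R$, we integrate from the edge of the cone. The result is $O(e^{-R'\tau+C|n|})$ with $R'>R$, together with its derivatives, and so it is again a remainder.

Now let $\omega$ lie in a wedge, and let $\psi_0$ be the finite sum of all terms visible at $\omega$. As in Step 2, $P\psi-N(\psi_0)$ has $h(\omega)\ge R+cd>R$. Let $q(\partial_\tau)\neq0$ annihilate $N(\psi_0)$. The polynomials $qP$ and $Q$ are coprime, since $P$ is irreducible and $\omega$ is not an arm. By eq.~(\ref{gain}) and the first fact, there are nonzero polynomials $p,\tilde p$ such that $p(\partial_\tau)\psi$ and $\tilde p(\partial_n)\psi$ both have $h(\omega)>R$. By the second fact, $\psi$ is a finite sum of functions $\tau^me^{\gamma\tau}g(n)$ with $-\re\gamma\le R$, plus a remainder. Uniqueness gives $\tilde p(\partial_n)g=0$ for each of them. So each $g$ is an exponential polynomial, and we have an expansion to order $R$.

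\medskip
{\it Step 5: expansion to order $R$ on an arm $\be$.} Here we use the classical method of residues \cite{an-63}. Take a real polynomial $p(\partial_\tau)\neq0$ in the ideal generated by $P$ and $Q$. By eqs.~(\ref{three},\ref{gain}), $h[p\,q_\be\psi]\ge R+\epsilon_1d$ in $S_\be$. Let $\chi$ be a smooth cutoff supported in $S_\be$. For large $r$ it is taken to depend only on the direction and to equal one near $\be$. Put $Y=\chi\,p\,q_\be\Psi$.

Then $h[LY]>R$ in every direction. At $\be$ this follows from eq.~(\ref{three}), and elsewhere from $d>0$. In $S_\be$ we have $|n|=rd$. Thus, for some $\epsilon_2>0$ and every $R'<R$,
\begin{equation}
Y=O(e^{-R'\tau-\epsilon_2|n|}),\qquad LY=O(e^{-(R+\epsilon_2)\tau-\epsilon_2|n|}),
\end{equation}
together with all derivatives. The Laplace transform $\tilde Y=\int e^{-\gamma\tau}Y\,d\tau$ is holomorphic for $\re\gamma>-R$. It satisfies $L(\gamma)\tilde Y=\widetilde{LY}$, and the right-hand side is holomorphic for $\re\gamma>-R-\epsilon_2$.

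Fix $\gamma_1$ with $\re\gamma_1=-R$, and choose $0<\epsilon_3<\epsilon_2$ different from all $|\re\delta_j(\gamma_1)|$. Near $\gamma_1$, $L(\gamma)$ is a holomorphic family of Fredholm operators from $H^2$ to $L^2$, both taken with the weight $\cosh(\epsilon_3n)$. By (b) it is injective for $\gamma\ne\gamma_1$. Splitting off the kernel and cokernel at $\gamma_1$ reduces it to a holomorphic matrix whose columns are independent for $\gamma\ne\gamma_1$. By Cramer's rule it has a meromorphic left inverse, and this continues $\tilde Y$ meromorphically to a disc around $\gamma_1$. For large $|\im\gamma|$, property (a) with $s=0$ gives a holomorphic continuation.

So $\tilde Y$ extends to a slightly larger half-plane, with finitely many poles and rapid decay in $\im\gamma$. By the differential equation this holds in every Sobolev space in $n$. Shifting the contour writes $Y$ as a finite sum of residues, which are arm terms, plus a remainder with $h(\be)>R$. The second fact of Step 4 then gives an expansion of $\psi$ to order $R$ at $\be$.

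We now have expansions to order $R$ in all directions. This contradiction shows that $R=\infty$.

\bigskip

5. {\it Nonexistence of two-soliton solutions} \newline
Since $R=\infty$, the matching rule holds across each whole wedge: the tails of its two arms produce the same series. We write the terms of this series as polynomials times $e^{a\xi_1+b\xi_2}$. The terms on the arms of the first soliton, where $\xi_2\to\pm\infty$, can be written as $\xi_2^me^{b\xi_2}W(\xi_1)$. Their exponent along $\bt_1$ is
\begin{equation}
\gamma=b\gamma_0,\qquad \gamma_0\equiv\bk_2\cdot\bt_1=2\nu_2\sin(\theta_2-\theta_1).
\end{equation}
The terms on the arms of the second soliton have the analogous form, with exponents $a$.

On an arm, all terms except the soliton decay. For each wedge term there are therefore two possibilities. Either $e^{a\xi_1}$ decays exponentially in $|\xi_1|$ in that wedge, or $a=0$ and the term is a tail of the second soliton itself. In the latter case $b$ is an integer and the polynomial is constant. The same holds with the two solitons exchanged. The tail $e^{-|\xi_2|}$ is always present. So $b=1$ is an exponent on the arm $\xi_2\to-\infty$, and $b=-1$ is one on the opposite arm.

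Suppose that $b=1$ is primitive. Its highest coefficient $W(\xi_1)$ is bounded, and $e^{\xi_2}W$ solves the linearized equation. Let $T$ be the substitution $\xi_1\to\xi_1+2\pi i$, applied term by term to both components of $\Psi$. By (c), the series of tails of $W$ is not invariant under $T$ at one of the two ends. There $e^{\xi_2}(TW-W)$ is a nonzero solution of the same linear equation, so its dominant exponent $a_0$ satisfies
\begin{equation}\label{a0}
P(a_0\bk_1+\bk_2)=0 .
\end{equation}
By matching, on the adjacent arm of the second soliton the series $T\Psi-\Psi$ contains a nonzero term with exponent $a_0$.

This already proves part (i). If $\psi$ is rational in $e^{\xi_1}$ and $e^{\xi_2}$, its expansions on the arms are Laurent series. Then $b=1$ is primitive and $T\Psi=\Psi$, which is a contradiction.

For part (ii), fix $M$ and $\theta_1$. Suppose that elastic collisions exist for a sequence of distinct angles $\theta_2$ converging inside the Mach interval, possibly to $\theta_1$. Below, ``bounded'' means bounded along this sequence.

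We first restrict the exponents $b$. A primitive $b\ne\pm1$ is not an integer, so its highest coefficient decays at both ends. Hence $b\gamma_0$ belongs to the set $\Sigma$ of the first soliton, with weight $s=\re b\;\bk_2\cdot\bn_1$. If $|\re b|\le C$, then (a) and (b) place $b\gamma_0$ in a finite set that does not depend on $\theta_2$. Every nonzero exponent is a sum of primitive ones, whose real parts are nonzero and have a common sign. Consequently, for each $C$ there is a finite set $\mathcal G_C$, independent of $\theta_2$, with the following property. Every exponent with $|\re b|\le C$ on the arm $\xi_2\to\mp\infty$ has the form
\begin{equation}\label{form}
b=\pm m+\ell/\gamma_0,\qquad m\in\mathbb Z,\quad 0\le m\le C,\quad \ell\in\mathcal G_C,
\end{equation}
where either $\ell=0$ or $\pm\re(\ell/\gamma_0)>0$. Here $\ell/\gamma_0$ collects the primitive summands other than $\pm1$.

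In particular, $b=1$ can fail to be primitive only if $\gamma_0\in\mathcal G_1$. Since $\gamma_0$ is a nonconstant analytic function of $\theta_2$, this affects finitely many members of the sequence, and we discard them.

We can now use the arm of the second soliton on which $T\Psi\ne\Psi$. Both series solve eq.~(\ref{nls}) and its conjugate formally, and both start with the same soliton. In $T\Psi-\Psi$ choose an exponent $a$ with the least $|\re a|$, and let $Z(\xi_2)$ be the coefficient of its highest power of $\xi_1$. Then $e^{a\xi_1}Z(\xi_2)$ solves the equation linearized about the second soliton, and $0<|\re a|\le|\re a_0|$. By eq.~(\ref{a0}), $\re a$ is bounded.

The wedge terms with $b=0$ are tails of the first soliton and are invariant under $T$. They cancel in $T\Psi-\Psi$, so $Z$ decays at both ends. Its dominant tails give two points of the dispersion curve,
\begin{equation}\label{pair}
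\kappa'=a\bk_1+b'\bk_2\in\Gamma,\qquad \kappa''=a\bk_1+b''\bk_2\in\Gamma,\qquad a\ne0,\quad\re b'>0>\re b'' .
\end{equation}
Property (a), applied to the second soliton, shows that $\kappa'\cdot\bt_2=\kappa''\cdot\bt_2$ is bounded. Since eq.~(\ref{char}) is monic in $\delta$, the vectors $\kappa'$ and $\kappa''$ are bounded. So $b'-b''$ is bounded, and hence so are $\re b'$ and $\re b''$.

By matching, $b'$ and $b''$ are exponents on the two arms of the first soliton, and they have the form (\ref{form}). Passing to a subsequence, we may assume that
\begin{equation}\label{fixed}
b'=m'+\ell'/\gamma_0,\qquad b''=-m''+\ell''/\gamma_0
\end{equation}
with $m',m'',\ell',\ell''$ fixed.

Use eq.~(\ref{fixed}) to define $b'$ and $b''$ for all $\theta_2\neq\theta_1$. Let $\rho(\theta_2)$ be the resultant, with respect to $a$, of $P(a\bk_1+b'\bk_2)$ and $P(a\bk_1+b''\bk_2)$. In the special case $b'\equiv1$, $b''\equiv-1$ both polynomials vanish at $a=0$, and we first divide them by $a$. The function $\rho$ is meromorphic near the Mach interval and, by eq.~(\ref{pair}), vanishes on our sequence. So it vanishes identically. Both polynomials have the constant leading coefficient $16\nu_1^4$, and hence they have a common root $a$ for every $\theta_2\ne\theta_1$.

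Now let $\theta_2\to\theta_1$, so that $\gamma_0\to0$ and $\bk_2\to\bk_1$. The components
\begin{equation}
\kappa'\cdot\bt_1=m'\gamma_0+\ell',\qquad \kappa''\cdot\bt_1=-m''\gamma_0+\ell''
\end{equation}
stay bounded, and by eq.~(\ref{char}) so do $\kappa'$ and $\kappa''$. Then $b'-b''=m'+m''+(\ell'-\ell'')/\gamma_0$ stays bounded, which forces $\ell'=\ell''$. The sign conditions after eq.~(\ref{form}) give $\ell'=\ell''=0$, and therefore $m',m''\ge1$. The two polynomials are now continuous at $\theta_2=\theta_1$, where
\begin{equation}
P(a\bk_1+b\bk_1)=16\nu_1^4\,(a+b)^2\,[(a+b)^2-1].
\end{equation}
A common root requires both $a+m'$ and $a-m''$ to lie in $\{0,\pm1\}$. This is possible only for $m'=m''=1$ and $a=0$. But this is the special case, and the root $a=0$ is simple and has been divided out. Hence $\rho(\theta_1)\ne0$. This contradiction proves part (ii).

\bigskip

6. {\it Conclusions} \newline
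We have shown that the mismatch found in Ref.~\cite{kg-12} cannot be repaired by a better ansatz. At every finite supersonic speed, a given oblique soliton can cross another one with an exponentially small remainder for at most a discrete set of angles. Thus the stationary flow is never integrable in the sense of having two-soliton solutions for a range of angles. The same holds for Helmholtz dark solitons in the corresponding range of parameters. Some condition on the speed is necessary, since for $M=0$ the real saddle solution of Ref.~\cite{dfp-92} is an exact crossing of two black solitons.

The obstruction is the factor $M\cos\theta_1\sin^3(\theta_2-\theta_1)$ in eq.~(\ref{obstruction}). It is cubic in the angle between the solitons, and for $M\gg1$ at fixed $\lambda_1,\lambda_2$ it behaves as $(\lambda_2-\lambda_1)^3/M^2$. This is consistent with the nearly elastic behaviour reported in Refs.~\cite{ag-11,kg-12}, although we have not estimated the size of the emitted waves. We have also not shown that the discrete set of exceptional angles is empty. For one prescribed pair of angles, such as a symmetric pair $\theta_1=-\theta_2$, part (i) always applies, but part (ii) does not tell whether that pair is exceptional.

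\begin{thebibliography}{99}

\bibitem{kg-12} E. G. Khamis and A. Gammal, {\it Hirota method for oblique solitons in two-dimensional supersonic nonlinear Schr\"odinger flow}, arXiv:1202.0697 (2012).

\bibitem{egk-06} G. A. El, A. Gammal, and A. M. Kamchatnov, Phys. Rev. Lett. {\bf 97,} 180405 (2006).

\bibitem{kp-08} A. M. Kamchatnov and L. P. Pitaevskii, Phys. Rev. Lett. {\bf 100,} 160402 (2008).

\bibitem{amo} A. Amo {\it et al.}, Science {\bf 332,} 1167 (2011).

\bibitem{grosso} G. Grosso, G. Nardin, F. Morier-Genoud, Y. L\'eger, and B. Deveaud-Pl\'edran, Phys. Rev. Lett. {\bf 107,} 245301 (2011).

\bibitem{cm-03} P. Chamorro-Posada and G. S. McDonald, Opt. Lett. {\bf 28,} 825 (2003).

\bibitem{ag-11} E. S. Annibale and A. Gammal, Phys. Lett. A {\bf 376,} 46 (2011).

\bibitem{zs-73} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 37,} 823 (1973).

\bibitem{hirota} R. Hirota, {\it The direct method in soliton theory}, Cambridge University Press, New York, 2004.

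\bibitem{tkg-20} K. Tamilselvan, T. Kanna, and A. Govindarajan, {\it On the integrability aspects of nonparaxial nonlinear Schr\"odinger equation and the dynamics of solitary waves}, arXiv:2007.10956 (2020).

\bibitem{gravejat} P. Gravejat, Commun. Math. Phys. {\bf 243,} 93 (2003).

\bibitem{maris} M. Mari\c{s}, SIAM J. Math. Anal. {\bf 40,} 1076 (2008).

\bibitem{mm-11} Y. Martel and F. Merle, Ann. of Math. {\bf 174,} 757 (2011).

\bibitem{mm-15} Y. Martel and F. Merle, Int. Math. Res. Not. {\bf 2015,} 688 (2015).

\bibitem{ly-26} B. Liu and B. Yang, {\it Nonexistence of pure 2-solitons for the quartic generalized Korteweg--de Vries equation}, arXiv:2612.50125.

\bibitem{hs} I. Herbst and E. Skibsted, {\it Decay of eigenfunctions of elliptic PDE's}, arXiv:1306.6878 (2013); part II, arXiv:1504.07128 (2015).

\bibitem{cl} E. A. Coddington and N. Levinson, {\it Theory of ordinary differential equations}, McGraw-Hill, New York, 1955, Chap.~4.

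\bibitem{hormander} L. H\"ormander, Israel J. Math. {\bf 16,} 103 (1973).

\bibitem{an-63} S. Agmon and L. Nirenberg, Commun. Pure Appl. Math. {\bf 16,} 121 (1963).

\bibitem{dfp-92} H. Dang, P. C. Fife, and L. A. Peletier, Z. Angew. Math. Phys. {\bf 43,} 984 (1992).

\end{thebibliography}
\end{document}
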